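\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}

\begin{document}

\title{Non-existence of inertial manifolds for the $2D$ nematic\\ liquid crystal flow with kinematic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic $2D$ Navier--Stokes equations coupled with a Ginzburg--Landau equation with kinematic transport for the director of a nematic liquid crystal. The global attractor of this system is known to have finite fractal dimension. We prove that it nevertheless lies on no inertial manifold of the classical kind, provided that the viscosity exceeds an explicit constant, the molecules are not spherical and the penalization parameter is small. More precisely, for no $N$ is the attractor contained in a locally invariant Lipschitz graph over the first $N$ modes. Nor is it contained in a finite-dimensional locally invariant $C^1$ manifold that is normally hyperbolic at the isotropic equilibrium. The equations are the physical ones, with no external force.
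\end{abstract}

\section{Introduction}

This paper is concerned with the long-time dynamics of the nematic liquid crystal model (cf. \cite{SL08,WXL})
\begin{align}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla\pi
=-\lambda\nabla\cdot[\nabla d\odot\nabla d+\alpha\,h\otimes d-(1-\alpha)\,d\otimes h],\label{1}\\
&\nabla\cdot v=0,\label{2}\\
&d_t+v\cdot\nabla d-\alpha(\nabla v)d+(1-\alpha)(\nabla v)^Td=\gamma h,\label{3}
\end{align}
on the torus $\mathbb{T}^2=\R^2/\mathbb{Z}^2$, where
\[
h=\Delta d-\eta^{-2}(|d|^2-1)d .
\]
The unknowns are the velocity $v$, the pressure $\pi$ and the director $d\in\R^2$. The constants $\nu,\lambda,\gamma$ are positive, and the small parameter $\eta>0$ penalizes deviations from $|d|=1$. The terms containing $\alpha\in[0,1]$ describe the kinematic transport, which is absent from the model of Lin and Liu \cite{LL95}. The values $\alpha=1,\frac12,0$ correspond to rod-like, spherical and disc-like molecules. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$, $(h\otimes d)_{ij}=h_id_j$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$ and $(\nabla\cdot T)_i=\sum_j\partial_jT_{ij}$.

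Global well-posedness was proved in \cite{SL08,WXL}, and Grasselli and Wu \cite{GW} obtained a smooth global attractor of finite fractal dimension. The question behind such a result is whether the long-time dynamics is governed by finitely many ordinary differential equations. Finite fractal dimension alone yields only a H\"older continuous reduced system, which need not have unique solutions. An exact reduction is provided by an \emph{inertial manifold}, a notion due to Foias, Sell and Temam \cite{FST}. In its usual form (cf. \cite{Z14} and \cite[Definition 2.1]{Guo}), this is an invariant, exponentially attracting Lipschitz graph over the first $N$ eigenfunctions of the linear part.

Inertial manifolds have been constructed from spectral gaps \cite{FST} and by spatial averaging \cite{MS}, in particular for several regularized fluid models \cite{Guo,KLSZ}. For the Navier--Stokes equations on $\mathbb{T}^2$ their existence is a well-known open problem (cf. \cite{KZ19}). Negative results are few. Mora and Sol\`a-Morales \cite{MSM} obtained one for damped wave equations. Among parabolic problems, normally hyperbolic inertial manifolds were excluded by Mallet-Paret, Sell and Shao \cite{MSS} for a reaction-diffusion equation in four dimensions, and by Romanov \cite{R16} for a system in three dimensions. Romanov \cite{R00} and Eden, Kalantarov and Zelik \cite{EKZ} gave abstract equations without smooth, respectively Lipschitz, inertial manifolds. Kostianko and Zelik \cite{KZ18} found a one-dimensional reaction-diffusion-advection system without a Lipschitz one. In these parabolic examples the nonlinearity is constructed for the purpose.

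Here we show that \eqref{1}--\eqref{3} has no inertial manifold in the above sense, and no normally hyperbolic one, if $\nu$ is large, $\alpha\ne\frac12$ and $\eta$ is small. The coupling constant $\lambda>0$ may be arbitrarily small. As far as we know, this is the first result of this kind for an unforced parabolic system of hydrodynamics.

The reason is the following. At the isotropic state $d=0$, both components of a director wave of frequency $\kappa$ relax at the same rate. At an ordered state $|d|=1$, the length relaxes at the rate $\gamma(\kappa^2+2\eta^{-2})$ and the angle at a rate $m\kappa^2$, where the backflow makes $m>\gamma$ for a suitable orientation. Hence, along a trajectory joining the two states, a mode just below the cut-off ends up decaying faster than a mode just above it. On nearby trajectories of the attractor, a long wave couples these two modes. An inertial manifold must be tangent to the first mode in the past, and is thereby forced to be tangent to the second one in the future. The comparison of spectra at different equilibria goes back to \cite{MSS}, and a transfer between modes also underlies \cite{EKZ,KZ18}, where it is prescribed. In our case it has to be detected, for every cut-off, by an integral of Melnikov type.

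In Section \ref{prel} we fix the setting and state the main theorem. Section \ref{modes} studies the transfer integrals. In Section \ref{traj} we construct trajectories on the attractor along which the transfer takes place. The proof is concluded in Section \ref{end}.

\section{Preliminaries and Main Result}\label{prel}

For $s=-1,0,1$, let $X_s$ be the space of pairs $U=(v,d)\in H^{s+1}\times H^{s+2}$ with $\nabla\cdot v=0$ and $\int v\,dx=0$, normed by
\[
\|U\|_s^2=\sum_\xi(1+|\xi|^2)^{s+1}\big(|\hat v(\xi)|^2+\lambda(1+|\xi|^2)|\hat d(\xi)|^2\big),\qquad \xi\in2\pi\mathbb{Z}^2 .
\]
The phase space is $X=X_0$, with norm $\|\cdot\|$. The following is proved in \cite{WXL,GW}. The proofs in \cite{GW} are written for $\nu=\lambda=\gamma=1$, but do not depend on this normalization.

\begin{proposition}\label{glo}
For every initial datum in $X$, system \eqref{1}--\eqref{3} has a unique solution in $L^\infty(0,\infty;X)\cap L^2_{loc}([0,\infty);X_1)$. The resulting semigroup $\Sigma(t)$ has a compact global attractor $\A\subset X$ of finite fractal dimension.
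\end{proposition}

In particular, $\A$ contains every complete bounded trajectory. After eliminating the pressure, we write the system as
\begin{equation}\label{abs}
U_t+LU=G(U),\qquad L(v,d)=(-\nu\Delta v,\,-\gamma\Delta d-\gamma\eta^{-2}d),
\end{equation}
where $G$ is a polynomial with terms of degrees $2$, $3$ and $4$. The operator $L$ is self-adjoint. It has the eigenvalue $\nu|\xi|^2$ on the velocity modes with wave vector $\xi$, and $\gamma(|\xi|^2-\eta^{-2})$ on the director modes. We denote by $\Pi_\Lambda$ its spectral projection for the eigenvalues less than $\Lambda$.

\begin{definition}\label{low}
A bounded projection $P$ of finite rank in $X$ is a \emph{low-mode projection} if there is $R\ge0$ such that

{\rm(i)} $P\Pi_\Lambda=\Pi_\Lambda P=\Pi_\Lambda$ for $\Lambda=\gamma(R^2-\eta^{-2})$;

{\rm(ii)} $P$ vanishes on all modes with wave vector $(\kappa,0)$, $|\kappa|>R$.
\end{definition}

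When $\nu>\gamma$, this class contains the projection onto the first $N$ eigenfunctions of any of the operators $L$, $(-\nu\Delta,-\gamma\Delta)$ and $(-\Delta,-\Delta)$, for every $N$ and every choice of eigenbasis. It also contains the Fourier truncations to discs and to squares centered at the origin.

\begin{definition}
A set $\M\supset\A$ is \emph{locally invariant} if $\A$ has a neighborhood $\mathcal{O}$ in $X$ such that $\Sigma(T)U\in\M$ whenever $U\in\M$ and $\Sigma(t)U\in\mathcal{O}$ for $0\le t\le T$.
\end{definition}

An inertial manifold contains $\A$ and is locally invariant. This remains true if, as is customary, the equation is first modified outside a neighborhood of $\A$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\alpha\in[0,1]$, $\alpha\ne\frac12$, and
\begin{equation}\label{H}
\nu>\gamma+\max\Big\{2\sqrt\lambda,\ \frac{\lambda}{4\gamma}\Big\}.
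\end{equation}
There is $\eta_0=\eta_0(\nu,\lambda,\gamma,\alpha)>0$ such that, for $0<\eta\le\eta_0$, no locally invariant set $\M\supset\A$ has either of the following forms:

{\rm(a)} $\M=\{p+\Phi(p):p\in\mathcal{D}\}$, where $P$ is a low-mode projection, $\mathcal{D}\subset PX$ is open and $\Phi:\mathcal{D}\to(I-P)X$ is locally Lipschitz;

{\rm(b)} $\M$ is a finite-dimensional $C^1$ submanifold of $X$ with $T_0\M=\Pi_\Lambda X$ for some $\Lambda$.
\end{theorem}

The condition on $T_0\M$ in (b) is normal hyperbolicity at the single equilibrium $U=0$. No rate of attraction is assumed in either case, and no bound on the dimension or on the Lipschitz constant.

\begin{remark}
Some restriction on $\eta$ is necessary. If $2\pi\eta>1$, then all equilibria are constant by the Poincar\'e inequality, and the unstable manifold of $0$ consists of constants. The plane $\{0\}\times\R^2$ is then an invariant manifold containing $\A$.
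\end{remark}

\begin{remark}
Theorem \ref{main} does not exclude an invariant manifold that is neither a graph over low modes nor normally hyperbolic at $0$. Unlike the constructed examples of \cite{EKZ,KZ18}, it does not exclude a bi-Lipschitz projection of $\A$ itself. We also leave open the parameters not covered by the theorem, among them $\nu=\gamma$.
\end{remark}

From now on we assume \eqref{H}. We use $x/\eta$, $t/\eta^2$ and $\eta v$ as new variables. This turns the penalization parameter into $1$ and leaves $\nu,\lambda,\gamma,\alpha$ unchanged. The parameter $\eta$ now enters only through the lattice $2\pi\eta\mathbb{Z}^2$ of wave vectors, and the threshold in Definition \ref{low} becomes $\gamma(R^2-1)$.

\section{Transfer between Shear Modes}\label{modes}

Consider solutions that depend only on $x=x_1$ and have $v=(0,u)$. Set
\[
(a,b,\sigma,\beta)=(d_1,d_2,-u_x,\alpha)\qquad\text{or}\qquad(a,b,\sigma,\beta)=(d_2,d_1,u_x,1-\alpha).
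\]
With either choice, \eqref{1}--\eqref{3} reduces to
\begin{equation}\label{shear}
\begin{aligned}
a_t&=\gamma h_a+(1-\beta)\sigma b, & h_a&=a_{xx}+(1-a^2-b^2)a,\\
b_t&=\gamma h_b-\beta\sigma a, & h_b&=b_{xx}+(1-a^2-b^2)b,\\
\sigma_t&=\nu\sigma_{xx}+\lambda\big(\beta a h_b-(1-\beta)b h_a\big)_{xx}.
\end{aligned}
\end{equation}
Thus we are free to choose $\beta\in\{\alpha,1-\alpha\}$. Let $Y\subset X$ be the invariant subspace of such fields with $a,b,\sigma$ even in $x$, and let $Y_\kappa$ consist of those for which $a,b,\sigma$ are multiples of $\cos\kappa x$. In this section $\kappa$ may be any positive number.

The homogeneous trajectory $\bar U$ is given by $(a,b,\sigma)=(r(t),0,0)$, where
\[
r'=\gamma r(1-r^2),\qquad 0<r<1 .
\]
It converges exponentially to $0$ as $t\to-\infty$ and to an ordered equilibrium $U_\infty$ as $t\to+\infty$. Put
\[
H_\kappa=\kappa^2-1+r^2,\qquad \tilde H_\kappa=\kappa^2-1+3r^2 .
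\]
On $Y_\kappa$, the linearization of \eqref{shear} along $\bar U$ splits into two blocks,
\begin{equation}\label{blocks}
a'=-\gamma\tilde H_\kappa a,\qquad
\begin{pmatrix}b\\ \sigma\end{pmatrix}'=-K_\kappa\begin{pmatrix}b\\ \sigma\end{pmatrix},
\end{equation}
where
\[
K_\kappa(t)=\begin{pmatrix}\gamma H_\kappa&\beta r\\ -\lambda\kappa^2r\,[\beta\kappa^2+(1-2\beta)(1-r^2)]&\nu\kappa^2\end{pmatrix}.
\]
Let $q=q(\beta)$ be the smaller root of $q^2-(\nu-\gamma)q+\lambda\beta^2=0$. By \eqref{H}, we have $0\le q<\frac{\nu-\gamma}2$, and $q$ is strictly increasing in $\beta$. We read $q/\beta$ as $0$ when $\beta=0$. At $t=+\infty$ the three decay rates of \eqref{blocks} are
\begin{equation}\label{rates}
\gamma(\kappa^2+2),\qquad m\kappa^2,\qquad\bar m\kappa^2,\qquad\text{where}\quad m=\gamma+q<\bar m=\nu-q .
\end{equation}
We denote by $a_\kappa(t)=\exp(-\gamma\int_0^t\tilde H_\kappa)$ the solution of the first block.

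\begin{lemma}\label{ode}
There are a solution $\tau_\kappa=(b_\kappa,\sigma_\kappa)$ of the second block and a solution $z_\kappa$ of $z'=K_\kappa^Tz$ such that $b_\kappa>0$ on $\R$, $b_\kappa(0)=1$,
\[
|\tau_\kappa(t)|\le Ce^{-\gamma(\kappa^2-1)t},\qquad|z_\kappa(t)|\le Ce^{\gamma(\kappa^2-1)t},\qquad\forall\,t\le0,
\]
and, as $t\to+\infty$, with some $c_\kappa>0$,
\[
e^{m\kappa^2t}\tau_\kappa\to c_\kappa\Big(1,\frac{q\kappa^2}{\beta}\Big),\qquad
e^{-m\kappa^2t}z_\kappa\to\Big(1,-\frac{q}{\lambda\beta\kappa^2}\Big).
\]
Both solutions extend holomorphically to $\kappa$ near $(0,\infty)$, and the bounds and limits are locally uniform in $\kappa$.
\end{lemma}

\begin{proof}
The matrix $K_\kappa(t)$ is polynomial in $\kappa$ and converges exponentially as $t\to\pm\infty$. Each limit has distinct real eigenvalues, and $K_\kappa(-\infty)={\rm diag}(\gamma(\kappa^2-1),\nu\kappa^2)$. Let $\tau_\kappa$ be the solution asymptotic to $e^{-\gamma(\kappa^2-1)t}(1,0)$ at $-\infty$, and let $z_\kappa$ be the adjoint solution with the stated behavior at $+\infty$. These are the recessive solutions at the respective ends, so they are obtained by iterating Volterra equations (cf. \cite[Chapter 3, Section 8]{CL}). This gives the holomorphy, the bounds and the limits, with some real $c_\kappa$. It remains to prove that $b_\kappa>0$ and $c_\kappa\ne0$; we then divide by $b_\kappa(0)$.

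This is clear if $\beta=0$. If $\beta>0$, set $Q=\beta\sigma_\kappa/(\kappa^2b_\kappa)$. As long as $b_\kappa>0$, we have $b_\kappa'=-(\gamma H_\kappa+\kappa^2rQ)b_\kappa$ and
\[
Q'=\kappa^2\big[rQ^2-(\nu-\gamma)Q+\lambda\beta^2r\big]+(1-r^2)\big[\lambda\beta(1-2\beta)r-\gamma Q\big].
\]
Since $\beta(1-2\beta)\le\frac18$, condition \eqref{H} makes both brackets negative at $Q=\frac{\nu-\gamma}2$. As $Q(-\infty)=0$, the function $Q$ stays below this value. Hence $b_\kappa'\ge-Cb_\kappa$, and $b_\kappa$ never vanishes. If $c_\kappa=0$, then $\tau_\kappa$ would be asymptotic to the eigenvector for $\bar m\kappa^2$. This would give $Q\to\bar m-\gamma>\frac{\nu-\gamma}2$, which is impossible.
\end{proof}

Now let a wave $w_0$ of frequency $k$ interact with $\tau_\mu\cos\mu x$ through the second derivative of the right-hand side of \eqref{shear} at $\bar U$. The resulting source has the frequencies $k\pm\mu$. Because of the symmetry $(b,\sigma)\mapsto(-b,-\sigma)$, it lies in the block of \eqref{blocks} that does not contain $w_0$. We distinguish two kinds of transfer. In each of them, $\omega_0$ is the final decay rate of $w_0$, and $\omega_1$ is the smallest final decay rate of the receiving block at the frequency $k+\mu$.

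\smallskip
\emph{First kind.} Here $w_0=\tau_k\cos kx$, $\omega_0=mk^2$ and $\omega_1=\gamma((k+\mu)^2+2)$. The coefficient of $\cos(k+\mu)x$ in the source, and the corresponding adjoint solution, are
\begin{equation}\label{g1}
g=-\gamma r\,b_\mu b_k+\frac{1-\beta}2(\sigma_\mu b_k+\sigma_kb_\mu),\qquad z=\frac1{a_{k+\mu}} .
\end{equation}

\emph{Second kind.} Here $w_0=a_k\cos kx$, $\omega_0=\gamma(k^2+2)$, $\omega_1=m(k+\mu)^2$, and
\begin{equation}\label{g2}
g=-\frac{a_k}2\begin{pmatrix}2\gamma r\,b_\mu+\beta\sigma_\mu\\ \lambda(k+\mu)^2\,b_\mu\,[(1-\beta)\tilde H_k-\beta\tilde H_\mu]\end{pmatrix},\qquad z=z_{k+\mu}.
\end{equation}

In both cases we define
\[
\mathcal{I}(k,\mu)=\int_\R z\cdot g\,dt,\qquad D(k,\mu)=\omega_0+m\mu^2-\omega_1 .
\]
The integrand is $O(e^{\gamma(1+2k\mu)t})$ at $-\infty$ and $O(e^{-Dt})$ at $+\infty$. By Lemma \ref{ode}, $\mathcal{I}$ is real analytic on the set where $k,\mu,D>0$. A change of the time origin multiplies $\mathcal{I}$ by a positive factor.

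\begin{lemma}\label{mel}
{\rm(i)} The integral $\mathcal{I}$ has no zeros for the first kind if $\beta\in(0,\frac12]\cup\{1\}$, and none for the second kind if $\beta=0$.

{\rm(ii)} If $\beta\notin\{0,\frac12\}$ and $\mu>0$ is sufficiently small, then for both kinds the zeros of $\mathcal{I}(\cdot,\mu)$ in $\{k>0:D>0\}$ are isolated.
\end{lemma}

\begin{proof}
(i) For the first kind, set $B=b_\mu b_k$. Then
\[
B'=-\gamma(H_\mu+H_k)B-\beta r(\sigma_\mu b_k+\sigma_kb_\mu).
\]
Since $\tilde H_{k+\mu}-H_k-H_\mu-(1-r^2)=2k\mu+2r^2$, we obtain
\[
\Big(\frac{zB}r\Big)'=2\gamma(k\mu+r^2)\frac{zB}r-\beta z(\sigma_\mu b_k+\sigma_kb_\mu).
\]
The function $zB/r$ is $O(e^{2\gamma k\mu t})$ at $-\infty$ and $O(e^{-Dt})$ at $+\infty$. Adding $\frac{1-\beta}{2\beta}(zB/r)'$ to the integrand, we find
\[
\mathcal{I}=\frac\gamma\beta\int_\R\frac{zB}r\,\big[(1-\beta)k\mu+(1-2\beta)r^2\big]\,dt .
\]
This is positive for $0<\beta\le\frac12$ and negative for $\beta=1$.

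For the second kind with $\beta=0$, the vector $z$ has a positive first component $z^1$ and a zero second component. Thus $z\cdot g=-\gamma r\,a_kb_\mu z^1<0$.

(ii) For the two kinds we have, respectively,
\[
D=q(k^2+\mu^2)-2\gamma k\mu-2\gamma,\qquad D=2\gamma-qk^2-2mk\mu .
\]
For small $\mu$, the set $\{k>0:D>0\}$ is therefore an interval. It has an endpoint $k(\mu)$ at which $D=0$, and $k(\mu)\to k_*=\sqrt{2\gamma/q}$ as $\mu\to0$. By Lemma \ref{ode}, $e^{Dt}z\cdot g$ converges as $t\to+\infty$, locally uniformly in $k$. Up to a positive continuous factor, the respective limits are
\[
-\gamma+\frac{(1-\beta)q}{2\beta}(k^2+\mu^2),\qquad
-2\gamma-q\mu^2+\frac q\beta\big[(1-\beta)(k^2+2)-\beta(\mu^2+2)\big].
\]
At $(k,\mu)=(k_*,0)$ they equal $\gamma(1-2\beta)/\beta$ and $q(1-2\beta)(k_*^2+2)/\beta$, which are nonzero. Hence, for small $\mu$, $|\mathcal{I}(k,\mu)|\to\infty$ as $k\to k(\mu)$. The analytic function $\mathcal{I}(\cdot,\mu)$ is therefore not identically zero.
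\end{proof}

Given $\beta$, a kind of transfer and an integer $J\ge1$, we call the pair $(k,\mu)$ \emph{admissible} if
\begin{equation}\label{adm}
0<\mu<1,\qquad k>J\mu,\qquad\omega_0>\Big(1+\frac1J\Big)\omega_1,\qquad\bar m(k-J\mu)^2>\omega_1,
\end{equation}
and $\mathcal{I}(k,\mu)\ne0$. Note that \eqref{adm} implies $D>0$. We now show that every cut-off is crossed by an admissible transfer.

\begin{proposition}\label{select}
Let $\alpha\ne\frac12$. There is $\eta_0\in(0,\frac1{4\pi}]$ with the following property. For every $\eta\le\eta_0$ and every $R\ge\frac12$, one can choose $\beta\in\{\alpha,1-\alpha\}$, a kind of transfer, $J$, and an admissible pair such that
\[
k,\mu\in2\pi\eta\,\mathbb{N},\qquad k<R<k+\mu .
\]
\end{proposition}

\begin{proof}
We begin with large $R$. One of $\alpha$ and $1-\alpha$ belongs to $(0,\frac12]\cup\{1\}$. Take it as $\beta$ and use the first kind. Since $m>\gamma$, we can fix $J$ with $m>(1+1/J)\gamma$. There is then $R_0>1$ such that \eqref{adm} holds for all $k\ge R_0-1$ and $0<\mu<1$. These pairs are admissible by Lemma \ref{mel}(i). For $R\ge R_0$ and $4\pi\eta<1$, take $\mu=4\pi\eta$ and let $k$ be the largest element of $2\pi\eta\mathbb{N}$ less than $R$.

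Next, fix $R\in[\frac12,R_0]$. As $q(\alpha)\ne q(1-\alpha)$, we can choose $\beta$ with $qR^2\ne2\gamma$. Use the first kind if $qR^2>2\gamma$ and the second kind otherwise. In particular, the second kind is used if $\beta=0$. At $(k,\mu)=(R,0)$ we have $\omega_0>\omega_1$ and $\bar mR^2>mR^2\ge\omega_1$. Hence, for some $J$, \eqref{adm} holds for all $(k,\mu)$ near $(R,0)$ with $\mu>0$. By Lemma \ref{mel}, there are a small $\mu$ and $k\in(R-\mu,R)$ with $\mathcal{I}(k,\mu)\ne0$.

Admissibility and the inequalities $k<R<k+\mu$ persist on a product of open neighborhoods of $R$, $k$ and $\mu$. Finitely many of the neighborhoods of $R$ cover $[\frac12,R_0]$. For small $\eta$, the lattice $2\pi\eta\mathbb{N}$ meets each of the corresponding neighborhoods of $k$ and $\mu$.
\end{proof}

\section{Trajectories on the Attractor}\label{traj}

For an interval $I$ and $\Lambda\in\R$, let $\W_\Lambda(I)$ be the space of continuous functions $w:I\to X$ with finite norm
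\[
\|w\|_{\W_\Lambda(I)}=\sup_{t\in I}e^{\Lambda t}\|w(t)\|+\|e^{\Lambda t}w\|_{L^2(I;X_1)} .
\]
We write $\W=\W_0$ and $\R_-=(-\infty,0]$. Since $H^2$ is an algebra contained in $L^\infty$, each multilinear term $G_l$ of $G$ satisfies
\[
\|G_l(U_1,\dots,U_l)\|_{-1}\le C\sum_i\|U_i\|_1\prod_{j\ne i}\|U_j\| .
\]
For instance, the terms of highest order are bounded by
\begin{align*}
\|\nabla\cdot(\Delta d\otimes\tilde d)\|_{L^2}&\le C\big(\|d\|_{H^3}\|\tilde d\|_{L^\infty}+\|d\|_{H^2}\|\nabla\tilde d\|_{L^\infty}\big),\\
\|(\nabla v)d\|_{H^1}&\le C\big(\|v\|_{H^2}\|d\|_{L^\infty}+\|v\|_{H^1}\|\nabla d\|_{L^\infty}\big).
\end{align*}
Consequently, with $C$ independent of $I$,
\begin{equation}\label{multi}
\|e^{\Lambda t}G_l(U_1,\dots,U_l)\|_{L^2(I;X_{-1})}\le C\|U_1\|_{\W_\Lambda(I)}\prod_{j\ge2}\|U_j\|_{\W(I)} .
\end{equation}
These estimates also hold in the complexified spaces. We shall study the linearized equation
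\begin{equation}\label{lin}
w_t+Lw-G'(U(t))w=F,
\end{equation}
first near $0$ and then near $\bar U$.

\begin{lemma}\label{bvp}
Let $\Lambda\notin{\rm spec}\,L$ and $\Pi=\Pi_\Lambda$. There are $\delta_0,C>0$ such that the following holds if $\|U\|_{\W(\R_-)}\le\delta\le\delta_0$. For $0<n\le\infty$, $p\in\Pi X$, $y\in(I-\Pi)X$ and $e^{\Lambda t}F\in L^2(-n,0;X_{-1})$, equation \eqref{lin} has a unique solution in $\W_\Lambda(-n,0)$ with $\Pi w(0)=p$ and $(I-\Pi)w(-n)=y$. It satisfies
\[
\|w\|_{\W_\Lambda(-n,0)}\le C\big(\|p\|+e^{-\Lambda n}\|y\|+\|e^{\Lambda t}F\|_{L^2(-n,0;X_{-1})}\big).
\]
The datum $y$ is omitted if $n=\infty$. If $n<\infty$, $p=0$ and $F=0$, then $\|\Pi w(-n)\|\le C\delta\|y\|$.
\end{lemma}

\begin{proof}
The eigenvalues of $L$ with wave vector $\xi$ are at distance at least $c(1+|\xi|^2)$ from $\Lambda$. For $U=0$, solve for $(I-\Pi)w$ forward and for $\Pi w$ backward in time. The energy estimate for $e^{\Lambda t}w$ gives the bound, and $\Pi w\equiv0$ if $p=0$ and $F=0$. By \eqref{multi}, the term $G'(U)w$ is a perturbation of norm $O(\delta)$. A Neumann series yields both assertions.
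\end{proof}

\begin{lemma}\label{long}
{\rm(i)} The closure of the orbit of $\bar U$ has an open neighborhood $\mathcal{N}$ on which $U\mapsto\Sigma(\cdot)U\in C([0,1];X)$ is of class $C^1$. Its derivative is given by the linearized equation.

{\rm(ii)} For every $\vartheta>0$, the $Y$-valued solutions of \eqref{lin} with $U=\bar U$ satisfy
\[
\|w\|_{\W(0,T)}\le C_\vartheta e^{\vartheta T}\big(\|w(0)\|+\|F\|_{L^2(0,T;X_{-1})}\big),\qquad\forall\,T>0 .
\]
\end{lemma}

\begin{proof}
At a constant state $(0,\bar d)$ with $|\bar d|\le1$, the operator $L-G'$ is a Fourier multiplier. Test its velocity component with $v$ and its director component with $-\lambda\Delta d$. The two coupling terms of highest order are
\[
\mp\lambda\int\Delta d\cdot\big(\alpha(\nabla v)\bar d-(1-\alpha)(\nabla v)^T\bar d\,\big)\,dx,
\]
and they cancel. In the inner product of $X$ we therefore have
\[
\langle(L-G')w,w\rangle\ge c\|w\|_1^2-C\|w\|^2 .
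\]
Hence, along any solution in the closure of the orbit, \eqref{lin} is uniquely solvable in $H^1(0,1;X_{-1})\cap L^2(0,1;X_1)$ for given $w(0)\in X$ and $F\in L^2(0,1;X_{-1})$. Now (i) follows from \eqref{multi}, the implicit function theorem and the uniqueness in Proposition \ref{glo}.

For high frequencies, the same inequality proves (ii) without the exponential factor. The finitely many remaining frequencies obey ordinary differential equations whose coefficients converge as $t\to\infty$. The limiting decay rates \eqref{rates} are nonnegative, and (ii) follows.
\end{proof}

The next result is the main step. It produces linearized solutions which, in the past, grow essentially no faster than a director mode of frequency $k$, and which later concentrate at the frequency $k+\mu$.

\begin{proposition}\label{transfer}
Let $(k,\mu)$ be admissible, with $k,\mu\in2\pi\eta\mathbb{N}$. Let $\delta>0$, and let $\Lambda\notin{\rm spec}\,L$ satisfy
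\[
\gamma(k^2-1)<\Lambda<\gamma((k+\mu)^2-1).
\]
After a shift of the time origin of $\bar U$, there exist, for all large $T$, a complete trajectory $U^T$ in $\A$ with $\|U^T\|_{\W(\R_-)}\le\delta$ and a solution $w^T$ of \eqref{lin} on $(-\infty,T]$, with $U=U^T$ and $F=0$, such that $w^T\in\W_\Lambda(\R_-)$ and
\[
\sup_{t\le T}\|U^T(t)-\bar U(t)\|\to0,\qquad w^T(T)\to\psi\in Y_{k+\mu}\setminus\{0\},\qquad\text{as }T\to\infty .
\]
\end{proposition}

\begin{proof}
We may assume $\delta\le\delta_0$. We write $y=O^*(e^{-\omega t})$ if $\|y(t)\|\le C_\vartheta e^{-(\omega-\vartheta)t}$ for all $t\ge0$ and every $\vartheta>0$.

\smallskip
\emph{Step 1. A family of trajectories.} Fix $\Lambda_u<0$ larger than all negative eigenvalues of $L$. By Lemma \ref{bvp}, \eqref{multi} and the implicit function theorem, for each small $p\in\Pi_{\Lambda_u}X$ equation \eqref{abs} has a unique small solution $U[p]\in\W_{\Lambda_u}(\R_-)\subset\W(\R_-)$ with $\Pi_{\Lambda_u}U[p](0)=p$. It is holomorphic in $p$, and
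\begin{equation}\label{unst}
U[p](0)=p+O(\|p\|^2).
\end{equation}
For real $p$, it extends to a complete trajectory in $\A$.

Choose the time origin so that $r(0)$ is small. Since $\mu<1$, the field $p_\eps$ with $(a,b,\sigma)=(r(0),\eps\cos\mu x,0)$ belongs to $\Pi_{\Lambda_u}X$. Set $U_\eps=U[p_\eps]$. For $r(0)$ and $\eps$ small we have $\|U_\eps\|_{\W(\R_-)}\le\delta$. By uniqueness, $U_\eps$ takes values in $Y$, and
\[
U_\eps=\bar U+\eps\,\tau_\mu\cos\mu x+\sum_{l\ge2}\eps^lU^{(l)},
\]
where, by induction, $U^{(l)}$ contains only the frequencies $0,\mu,\dots,l\mu$.

\smallskip
\emph{Step 2. Long time intervals.} For every $\vartheta>0$ there are $c,C>0$ such that, for $T\ge0$ and complex $|\eps|\le ce^{-\vartheta T}$, the solution $U_\eps$ extends to $[0,T]$ holomorphically in $\eps$, and
\begin{equation}\label{cauchy}
\|U_\eps-\bar U\|_{\W(0,T)}\le C|\eps|e^{\vartheta T},\qquad\|w\|_{\W(0,T)}\le Ce^{\vartheta T}\|w(0)\|
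\end{equation}
for every $Y$-valued linearized solution $w$ along $U_\eps$. Indeed, $\|\bar U\|_{\W(0,T)}\le C(1+T)^{1/2}$. By \eqref{multi}, the Taylor remainder $G(\bar U+Z)-G(\bar U)-G'(\bar U)Z$ has Lipschitz constant at most $C(1+T)\rho$ on the ball of radius $\rho\le1$ in $\W(0,T)$. Apply Lemma \ref{long}(ii) with $\vartheta/3$. The contraction principle for $U_\eps-\bar U$ and the Neumann series for $w$ work as soon as $(1+T)e^{2\vartheta T/3}|\eps|$ is small, and they give \eqref{cauchy}. In particular, Cauchy's estimates show that $U^{(l)}=O^*(1)$.

\smallskip
\emph{Step 3. Cancellation of the slower modes.} Write $G'(U_\eps)=G'(\bar U)+\sum_{i\ge1}\eps^iE_i(t)$. The operator $E_i$ shifts frequencies by multiples of $\mu$ of size at most $i\mu$, and it is $O^*(1)$ on each $Y_\kappa$. Let $w_0$ be the wave of frequency $k$ chosen in Section \ref{modes}. It belongs to $\W_\Lambda(\R_-)$ and is $O(e^{-\omega_0t})$ at $+\infty$. For $l=1,\dots,J$, we construct solutions $w_l\in\W_\Lambda(\R_-)$ of
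\begin{equation}\label{wl}
\partial_tw_l+Lw_l-G'(\bar U)w_l=\sum_{i=1}^lE_iw_{l-i},\qquad t\in\R,
\end{equation}
containing only the frequencies $k+j\mu$, $|j|\le l$, such that
\begin{equation}\label{decay}
\lim_{t\to\infty}e^{\omega_1t}w_1(t)=\psi\in Y_{k+\mu}\setminus\{0\},\qquad w_l=O^*(e^{-\omega_1t}).
\end{equation}
Lemma \ref{bvp} with $p=0$ gives a solution of \eqref{wl} with these frequencies. We correct it by means of the following observation.

\smallskip
$(*)$ \emph{Let $0<\kappa\le k$ and $\omega\le\bar m\kappa^2$. Any solution of \eqref{blocks} with a source $O^*(e^{-\omega t})$ becomes $O^*(e^{-\omega t})$ after we add a homogeneous solution belonging to $\W_\Lambda(\R_-)$.}

\smallskip
Indeed, since the coefficients converge, the exponential dichotomies on $[0,\infty)$ provide a particular solution that is $O^*(e^{-\omega t})$. As $c_\kappa\ne0$, the homogeneous solutions are spanned by $a_\kappa$, $\tau_\kappa$ and one that is $O(e^{-\bar m\kappa^2t})$. The first two belong to $\W_\Lambda(\R_-)$ because $\gamma(\kappa^2-1)<\Lambda$. This proves $(*)$.

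Let $l=1$. The source is $O(e^{-\omega_0t})$. At the frequency $k-\mu$ we apply $(*)$ with $\omega=\min\{\omega_0,\bar m(k-\mu)^2\}$, which exceeds $\omega_1$ by \eqref{adm}. At the frequency $k+\mu$, the source is the function $g$ of \eqref{g1} or \eqref{g2}, and the solution $y$ lies in the same block as $g$. We have $(z\cdot y)'=z\cdot g$. Moreover, $z\cdot y\to0$ at $-\infty$, because $\Lambda<\gamma((k+\mu)^2-1)$. Thus $z\cdot y\to\mathcal{I}\ne0$ at $+\infty$. Since $\omega_1$ is the smallest final rate of this block and is simple, $e^{\omega_1t}y$ converges. Its limit is nonzero because $e^{-\omega_1t}z$ is bounded. This proves \eqref{decay} for $l=1$.

Let $2\le l\le J$. By induction, the source is $O^*(e^{-\omega_1t})$. At the frequencies $\kappa\le k$ we apply $(*)$ with $\omega=\omega_1$, as \eqref{adm} allows. At the frequencies $\kappa\ge k+\mu$, one of the first two rates in \eqref{rates} is at least $\omega_1$, the other is at least $\omega_0$, and the third exceeds the second. Every solution at these frequencies is therefore $O^*(e^{-\omega_1t})$, and no correction is needed.

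\smallskip
\emph{Step 4. Choice of $\eps$.} Let $w^\eps\in\W_\Lambda(\R_-)$ be the linearized solution along $U_\eps$ with
\[
\Pi_\Lambda w^\eps(0)=\sum_{l=0}^J\eps^l\,\Pi_\Lambda w_l(0).
\]
It is holomorphic in $\eps$. By the uniqueness in Lemma \ref{bvp}, it takes values in $Y$ and its first Taylor coefficients are $w_0,\dots,w_J$. From \eqref{cauchy} and Cauchy's estimates we get
\[
\Big\|w^\eps(T)-\sum_{l=0}^J\eps^lw_l(T)\Big\|\le C|\eps|^{J+1}e^{(J+2)\vartheta T},\qquad|\eps|\le\tfrac c2e^{-\vartheta T}.
\]
By \eqref{adm}, there is $\theta$ with $\omega_1/J<\theta<\omega_0-\omega_1$. Take $\eps=e^{-\theta T}$, and set $U^T=U_\eps$ and $w^T=\eps^{-1}e^{\omega_1T}w^\eps$. Using \eqref{decay}, we obtain
\[
\|w^T(T)-e^{\omega_1T}w_1(T)\|\le C\big(e^{(\theta+\omega_1-\omega_0)T}+e^{(\vartheta-\theta)T}+e^{(\omega_1-J\theta+(J+2)\vartheta)T}\big).
\]
For small $\vartheta$ the right-hand side tends to zero, so that $w^T(T)\to\psi$. The convergence of $U^T$ follows from Step 1 and \eqref{cauchy}.
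\end{proof}

\section{Non-existence of Inertial Manifolds}\label{end}

We say that $w\in X$ is \emph{tangent} to $\M$ at $U\in\M$ if ${\rm dist}(U+sw,\M)=o(s)$ as $s\to0$. For a $C^1$ manifold this is the usual notion. If $\M$ is, near $U$, a graph over $PX$ with Lipschitz constant $\ell$, then every tangent vector satisfies
\begin{equation}\label{cone}
\|(I-P)w\|\le\ell\|Pw\| .
\end{equation}

\begin{lemma}\label{tang}
Let $\M\supset\A$ be locally invariant, and let it be a Lipschitz graph over $PX$ near $0$. Let $\Lambda\notin{\rm spec}\,L$ be such that $\Pi=\Pi_\Lambda$ satisfies $P\Pi=\Pi P=\Pi$. There is $\delta>0$ with the following property. Let $T\ge0$, and let $U$ be a complete trajectory in $\A$ with $\|U\|_{\W(\R_-)}\le\delta$ and $U(t)\in\mathcal{N}$ for $t\le T$. If $w\in\W_\Lambda(\R_-)$ is a linearized solution along $U$, then $w(T)$ is tangent to $\M$ at $U(T)$.
\end{lemma}

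\begin{proof}
Choose $\Lambda'>\Lambda$ in the same spectral gap, and let $n>0$. For $y\in(I-\Pi)X$, let $w^y$ be the linearized solution on $[-n,0]$ with $\Pi w^y(0)=0$ and $(I-\Pi)w^y(-n)=y$. Put $\Theta y=\Pi w^y(-n)$. Lemma \ref{bvp} for $\Lambda'$ gives
\[
\|w^y(0)\|\le Ce^{-\Lambda'n}\|y\|,\qquad\|\Theta y\|\le C\delta\|y\| .
\]
Let $\Phi$ be the graph map near $0$ and $\ell$ its Lipschitz constant. We take $\delta$ so small that $C\delta\ell\le\frac12$ and that $U(t)$, $t\le0$, lies in the region where $\M$ is this graph. For small $p\in\Pi X\subset PX$, set
\[
\varphi(p)=\Phi(PU(-n)+p)-\Phi(PU(-n)).
\]
Then $U(-n)+p+\varphi(p)\in\M$ and $\Pi\varphi(p)=0$. For small $s$, the contraction principle gives a solution of
\[
y=\varphi\big(s\Pi w(-n)+\Theta y\big)-s(I-\Pi)w(-n),
\]
with $\|y\|\le2(\ell+1)|s|\,\|w(-n)\|\le C|s|e^{\Lambda n}$. This equation implies
\[
U(-n)+sw(-n)+w^y(-n)\in\M .
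\]
We apply $\Sigma(n)$ and use local invariance and Lemma \ref{long}(i). For fixed $n$, we obtain a point of $\M$ of the form $U(0)+sw(0)+w^y(0)+o(s)$. Therefore
\[
\limsup_{s\to0}\frac{{\rm dist}(U(0)+sw(0),\M)}{|s|}\le Ce^{-(\Lambda'-\Lambda)n},
\]
with $C$ independent of $n$. Letting $n\to\infty$, we see that $w(0)$ is tangent to $\M$. By local invariance and Lemma \ref{long}(i) again, so is $w(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta_0$ be given by Proposition \ref{select}, and suppose that $\M$ exists for some $\eta\le\eta_0$. In case (a), let $R$ be as in Definition \ref{low}. In case (b), write $T_0\M=\Pi_{\Lambda_0}X$ with $\Lambda_0\notin{\rm spec}\,L$. By \eqref{unst}, all unstable modes of $L$ are tangent to $\M$ at $0$. Hence $\Lambda_0>-\gamma$, and we can write $\Lambda_0=\gamma(R^2-1)$ with $R>0$. Then $P=\Pi_{\Lambda_0}$ is a low-mode projection, whose range contains only wave vectors with $|\xi|<R$.

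In both cases $\M$ is a Lipschitz graph over $PX$ near $0$. By \eqref{cone}, $P$ annihilates no unstable mode. Considering the director modes with wave vector $(\kappa,0)$, $0\le\kappa<1$, we get $R\ge1-2\pi\eta\ge\frac12$.

Proposition \ref{select} now provides an admissible lattice pair with $k<R<k+\mu$. Choose $\Lambda\notin{\rm spec}\,L$ with $\gamma(k^2-1)<\Lambda<\gamma(R^2-1)$. Then $P\Pi_\Lambda=\Pi_\Lambda P=\Pi_\Lambda$. We apply Proposition \ref{transfer} with the $\delta$ of Lemma \ref{tang}. For large $T$, the vector $w^T(T)$ is tangent to $\M$ at $U^T(T)$, and
\[
U^T(T)\to U_\infty\in\A,\qquad w^T(T)\to\psi\in Y_{k+\mu}\setminus\{0\}.
\]

In case (a), inequality \eqref{cone} holds with a fixed $\ell$ near $U_\infty$, so it holds for $\psi$. But $P\psi=0$, since $k+\mu>R$. Hence $\psi=0$, a contradiction.

In case (b), the continuity of the tangent spaces gives $\psi\in T_{U_\infty}\M$. On the other hand, apply Lemmas \ref{bvp} and \ref{tang} with the exponent $\Lambda_0$ to a suitable time shift of $\bar U$. The linearized solutions in $\W_{\Lambda_0}(\R_-)$ form a space of dimension $\dim\M$, and they are tangent to $\M$ for all $t\ge0$. The linearization along $\bar U$ is a Fourier multiplier. By uniqueness, these solutions contain only wave vectors with $|\xi|<R$. They thus solve a finite linear system of ordinary differential equations, and their values span $T_{\bar U(t)}\M$. Letting $t\to\infty$, we find that $T_{U_\infty}\M$ also contains only wave vectors with $|\xi|<R$. This contradicts $\psi\in T_{U_\infty}\M$.
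\end{proof}

\end{document}
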